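\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Hadamard matrices that cannot be switched}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The switching operations used to enumerate Hadamard matrices add a matrix of rank one or two. For every large power of two $n$, we construct Hadamard matrices of order $n$ whose equivalence class cannot be changed by adding any matrix of rank at most $n^c$, where $c>0$ is absolute. For any fixed bound on the rank, there are $2^{\Omega(n\log^2n)}$ such isolated classes. We also find $2^{\Omega(n\log^2n)}$ different switching classes, in the sense of Orrick, each containing at least $2^{(1/4-\varepsilon)n\log^2n}$ inequivalent Hadamard matrices.
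\end{abstract}

\maketitle

\section{Introduction}

A {\em Hadamard matrix} of order $n$ is an $n\times n$ matrix $H$ with entries $\pm1$ such that $HH^\T=nI$. Two such matrices are {\em equivalent} if they differ by signed permutations of rows and columns, and the equivalence classes are called {\em H-classes}. There are 487 H-classes in order 28, and 13,710,027 in order 32~\cite{KT}, so that listing them is not a practical way to classify Hadamard matrices of large order.

Orrick~\cite{Orr} proposed a coarser classification. Four rows form a {\em closed quadruple} if their entrywise product is constant. Up to sign, the columns of these four rows are then of four kinds, and negating those of one kind gives another Hadamard matrix. This operation, its transpose and equivalence generate the {\em Q-classes} in orders divisible by 8. In the other orders one switches Hall sets instead. Orrick found at most two Q-classes in each order up to 28. In order 32 he found eleven, ten of which consist of a single H-class. He asked whether this pattern, one huge class and a few exceptions, is general. Crnkovi\'c, Egan and \v{S}vob~\cite{CES} later enlarged the supply of operations, and asked how complicated the operations must be in order to connect all Hadamard matrices of a given order.

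We treat all operations at once. Call the passage from a Hadamard matrix $H$ to a Hadamard matrix $H'$ a {\em switching of rank $\rho$} if $H-H'$ has rank at most $\rho$ over $\R$. Switching a closed quadruple has rank 1, and switching a Hall set has rank 2. Any change confined to $a$ rows and $b$ columns has rank $a+b$, and negating $\rho$ disjoint submatrices of rank one, of any shapes, has rank $\rho$. Say that $H$, or its H-class, is {\em $\rho$-isolated} if every switching of rank $\rho$ takes $H$ to an equivalent matrix.

Our main result, Theorem~\ref{theo:main}, is that there are absolute constants $c,C>0$ such that, if $n$ is a large power of two and $2\le\rho\le n^c$, then at least
\[
2^{\,n\log^2n/\rho^C}
\]
H-classes of order $n$ are $\rho$-isolated. (Logarithms are to base 2.) Thus every collection of operations of bounded rank leaves superexponentially many classes, and operations that connect all Hadamard matrices must have rank growing like a power of $n$. This answers the question of~\cite{CES}, up to the value of the exponent, when complexity is measured by matrix rank. The measure used in~\cite{CES} counts negated submatrices whatever their rank, and we make no claim about that measure.

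One might still hope that all Q-classes but one are small. Theorem~\ref{theo:large} shows that this also fails. In the same orders there are $2^{\Omega(n\log^2n)}$ Q-classes, each of which contains at least $2^{(1/4-\varepsilon)n\log^2n}$ H-classes.

For comparison, the best lower bound we know for the number of {\em all} H-classes in these orders is $2^{(1/4-o(1))n\log^2n}$. It comes from iterating the doubling construction used by Lam, Lam and Tonchev~\cite{LLT}, and already exceeds the $2^{O(n\log n)}$ conjectured in~\cite{FJZ}. Doubled matrices are full of closed quadruples. We know of no earlier proof that the number of Q-classes is unbounded.

The closest earlier work is of two kinds. \'O Cath\'ain and Wanless~\cite{OW} determined the least number of entries in which two Hadamard matrices can differ, and we use their theorem. McNulty and Weigert~\cite{MW} combined a Hadamard matrix with mutually unbiased bases, and found by computer that this gives complex Hadamard matrices with no nontrivial continuous deformations in a number of orders below 100. The last step of our construction is a real, twisted form of their product.

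Our results do not decide whether one Q-class contains {\em most} H-classes, since the total number of H-classes is unknown. They also leave open the orders congruent to $4\pmod 8$.

\section{Overview of the construction}

A Hadamard matrix of order $n$ has no rank one submatrix with more than $n$ entries, and one with exactly $n$ entries can always be negated~\cite{OW}. Submatrices of sizes $1\times n$ and $2\times\frac n2$ are always present, and negating them gives equivalent matrices. In Section~\ref{sect:generic} we show that a matrix is isolated if it is far from having such submatrices of any other shape.

Product constructions supply many Hadamard matrices, but also supply these submatrices. To remove them, we replace each entry of a product by an $r\times r$ block, namely the matrix of inner products between two unbiased bases of $\R^r$. The bases vary with the row and the column. A switching of rank one of the product then becomes a switching of rank $r$. In Section~\ref{sect:construction} we randomize the product so that no nontrivial switching of much smaller rank remains. The factors of the product, which we call {\em seeds}, are arbitrary. A large supply of seeds is given in Section~\ref{sect:sylvester}, and the counting is done in Section~\ref{sect:application}.

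\section{Generic matrices are isolated}\label{sect:generic}

A {\em sign vector} is a row vector with entries in $\{0,1,-1\}$, and its {\em weight} is its number of nonzero entries. The {\em correlation} of four distinct rows, or columns, is the absolute value of the mean of their entrywise product. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_4$ for the $\ell_4$ norm. Constants implied by $O(\cdot)$ are absolute.

\begin{defin}
A Hadamard matrix $H$ of order $n\ge K^{22}$ is {\em $K$-generic} if
\begin{itemize}
\item[(G1)] any four distinct rows, and any four distinct columns, have correlation at most $K^{-15}$;
\item[(G2)] $|uHv^\T|\le n/K$ whenever $K^5\le s\le n/K^5$ and $u$, $v$ are sign vectors of weights at most $s$ and $n/s$, respectively.
\end{itemize}
\end{defin}

The definition is symmetric under transposition. We need the following result.

\begin{theo}[{\cite[Theorem 4]{OW}}]\label{theo:trade}
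Two distinct Hadamard matrices of order $n$ differ in at least $n$ entries.
\end{theo}

\begin{propo}\label{propo:criterion}
There is a constant $C_0$ such that, for every positive integer $\rho$ and every $K\ge C_0\rho^5$, a $K$-generic Hadamard matrix is $\rho$-isolated.
\end{propo}

\begin{proof}
Let $H$ be $K$-generic, and let $H'=H-2\Delta$ be a Hadamard matrix, with $\Delta$ of rank at most $\rho$. Denote the rows of these matrices by $h_i$, $h'_i$, $\Delta_i$. The entries of $\Delta$ lie in $\{0,\pm1\}$. Let $d_i$ and $e_j$ be the weights of its rows and columns. Since $\Delta$ has operator norm at most $\sqrt n$, we have $\sum d_i=\sum e_j\le\rho n$. Expanding $H'H'^\T=HH^\T$ gives
\begin{equation}\label{gram}
2\ip{\Delta_i}{\Delta_k}=\ip{h_k}{\Delta_i}+\ip{h_i}{\Delta_k}.
\end{equation}

\emph{Step 1: $\Delta$ is concentrated on a few rows and columns.}
Consider the rows with $K^5\le d_i\le n/K^5$, and let $D$ be their total weight. Their Gram matrix has trace $D$ and rank at most $\rho$, so
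\[
\sum_{i,k}\ip{\Delta_i}{\Delta_k}^2\ge D^2/\rho,
\]
the sum being over these rows. As $|\ip{\Delta_i}{\Delta_k}|\le\min(d_i,d_k)$, the pairs whose weights differ by a factor greater than $4\rho$ contribute at most $D^2/(4\rho)$. By~\eqref{gram}, the other pairs contribute at most
\[
\sum_i d_i\sum_{k:\ d_k\ge d_i/(4\rho)}|\ip{h_k}{\Delta_i}|.
\]
The inner sum has at most $4\rho^2n/d_i$ terms. Divide them into $8\rho^2$ sets of size at most $n/d_i$. By (G2), with $s=n/d_i$ and $v=\Delta_i$, each set contributes at most $n/K$. Hence $3D^2/(4\rho)\le8\rho^2Dn/K$, and $D\le11\rho^3n/K$.

Next, delete the zero rows and columns of $\Delta$. The matrix with entries $\Delta_{ij}/\sqrt{d_ie_j}$ has rank at most $\rho$, and has operator norm at most 1 by the Cauchy--Schwarz inequality. So the sum of $1/(d_ie_j)$ over the nonzero entries of $\Delta$ is at most $\rho$. At most $\rho n/K$ of these entries can therefore have both $d_i<K^5$ and $e_j\le n/K^6$.

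Put $I_1=\{i:d_i>n/K^6\}$ and $J_1=\{j:e_j>n/K^6\}$. We have shown that $(I,J)=(I_1,J_1)$ has the following property:
\begin{itemize}
\item[($*$)] $|I|,|J|\le K^7$, and $\Delta$ has $O(\rho^3n/K)$ nonzero entries outside the rows $I$ and the columns $J$.
\end{itemize}

\emph{Step 2: two consequences of $(*)$.}
Let $V_I$ be the span of the $h_k$ with $k\in I$. For $i\in I$ and $k\notin I$ we have $\ip{h'_i}{h_k}=2\ip{h'_i}{\Delta_k}$. The columns in $J$ contribute at most $|J|$ to $|\ip{h'_i}{\Delta_k}|$. Applying Bessel's inequality to the rest of $\Delta_k$, we get
\begin{equation}\label{distance}
\begin{split}
\sum_{i\in I}\operatorname{dist}(h'_i,V_I)^2
&=\frac4n\sum_{k\notin I}\sum_{i\in I}\ip{h'_i}{\Delta_k}^2\\
&\le8|I||J|^2+O(\rho^3n/K)=O(\rho^3n/K).
\end{split}
\end{equation}
If $\ell=\sum_{k\in I}y_kh_k$, then orthogonality and (G1) give
\begin{equation}\label{fourth}
\Bigl|\frac1n\|\ell\|_4^4-3\|y\|^4+2\|y\|_4^4\Bigr|
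\le K^{-15}|I|^2\|y\|^4\le\frac{\|y\|^4}{K}.
\end{equation}
In particular $\|\ell\|_4^4\le4\|\ell\|^4/n$.

\emph{Step 3: $O(\rho)$ rows and columns suffice.}
Let $i\in I_1$ have $d_i\le n/16$, and let $\ell$ be the projection of $\Delta_i$ on $V_{I_1}$. H\"older's inequality gives
\[
\|\ell\|^2=\ip{\ell}{\Delta_i}\le d_i^{3/4}(4/n)^{1/4}\|\ell\|,
\]
so $\|\ell\|^2\le d_i/2$. Therefore
$\operatorname{dist}(h'_i,V_{I_1})^2=4\operatorname{dist}(\Delta_i,V_{I_1})^2\ge2d_i$.
By~\eqref{distance} these rows have total weight $O(\rho^3n/K)$. The same holds for columns. So $(*)$ also holds for $I_0=\{i:d_i>n/16\}$ and $J_0=\{j:e_j>n/16\}$, which have size at most $16\rho$.

\emph{Step 4: these rows and columns are only permuted.}
This step is an elementary case of the phenomenon studied in~\cite{FKN}. Fix $i\in I_0$, and let $\ell=\sum y_kh_k$ be the projection of $h'_i$ on $V_{I_0}$. By~\eqref{distance},
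\[
1-\|y\|^2=\|h'_i-\ell\|^2/n=O(\rho^3/K).
\]
The entries $\ell_j$ of $\ell$ are at most $4\sqrt\rho$ in absolute value. Thus the mean of $(\ell_j^2-1)^2$, and hence the variance of $\ell_j^2$, is $O(\rho^4/K)$. By~\eqref{fourth} this variance is at least
\[
2\|y\|^2\bigl(\|y\|^2-\max_ky_k^2\bigr)-1/K.
\]
Hence $\max y_k^2=1-O(\rho^4/K)$. That is, $h'_i$ differs in $O(\rho^4n/K)$ entries from some $\pm h_k$ with $k\in I_0$. Distinct $i$ give distinct $k$, because the $h'_i$ are orthogonal and $C_0$ is large.

There is therefore a signed permutation $P$, moving only the rows in $I_0$, such that $PH'$ and $H$ differ in $O(\rho^5n/K)$ entries of these rows. Choose $P'$ in the same way for the columns in $J_0$. Counting the at most $256\rho^2$ positions in $I_0\times J_0$ separately, we find that $PH'P'$ and $H$ differ in $O(\rho^5n/K)$ entries in all. For large $C_0$ this is less than $n$, so $PH'P'=H$ by Theorem~\ref{theo:trade}.
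\end{proof}

\section{Construction of generic matrices}\label{sect:construction}

For $q=2^k$, let $S_q=\bigl((-1)^{\alpha\cdot\mu}\bigr)_{\alpha,\mu\in\F_2^k}$ be the Sylvester matrix. We write its entries as $S_{\alpha\mu}$.

\subsection{Mutually unbiased bases}
From now on $r$ is a power of 4, larger than a suitable absolute constant, and $q=r/4$. Two orthonormal bases of $\R^r$ are {\em unbiased} if all inner products between them are $\pm r^{-1/2}$. Index the coordinates by the binary vector space $V$ of size $r$. Kerdock's construction (see~\cite{CCKS}) gives $r/2$ quadratic forms $\phi$ on $V$ such that the bases
\[
\bigl\{r^{-1/2}\bigl((-1)^{\phi(x)+a\cdot x}\bigr)_{x\in V}:a\in V\bigr\}
\]
and the standard basis are mutually unbiased. Let $\Gamma$ be the group of the $2r$ matrices $\pm\diag((-1)^{a\cdot x})$. For each Kerdock basis $B$, it acts regularly on $\pm B$.

Summing over the vectors $\eta$ of all $r/2+1$ bases, we have the standard identity
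\begin{equation}\label{design}
\sum_\eta\ip x\eta^4=\tfrac32\|x\|^4\qquad(x\in\R^r).
\end{equation}
Indeed, the traceless matrices that are diagonal in one of the bases form a space of dimension $r-1$. These spaces are mutually orthogonal, so by dimension they span the traceless symmetric matrices. Parseval's identity for the traceless part of $xx^\T$ is~\eqref{design}.

\begin{propo}\label{propo:label}
The Kerdock bases can be labeled $X_\alpha$, $Y_\beta$, where $\alpha$ and $\beta$ index the rows of $S_q$, so that
\begin{equation}\label{label}
\Bigl|\frac1{qr}\sum_\beta S_{\beta\lambda}\sum_{\eta\in Y_\beta}\prod_{p=1}^4\sqrt r\,\ip{\xi_p}\eta\Bigr|\le r^{-1/3}
\end{equation}
for all $\lambda$ and all distinct Kerdock basis vectors $\xi_1,\dots,\xi_4$, and so that the same holds with $X_\beta$ in place of $Y_\beta$.
\end{propo}

\begin{proof}
For each of the $r/2+1$ bases $B$, put $t(B)=r\sum_{\eta\in B}\prod_p\ip{\xi_p}\eta$. If $B$ contains no $\xi_p$, the sum has $r$ terms of size $r^{-2}$. Otherwise it has at most one nonzero term, of size at most $r^{-3/2}$. So $|t(B)|\le1$. Polarizing~\eqref{design} gives
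\[
\sum_Bt(B)=\frac r2\bigl(\ip{\xi_1}{\xi_2}\ip{\xi_3}{\xi_4}+\ip{\xi_1}{\xi_3}\ip{\xi_2}{\xi_4}+\ip{\xi_1}{\xi_4}\ip{\xi_2}{\xi_3}\bigr),
\]
which has absolute value at most $3/2$. The mean of $t(B)$ over the Kerdock bases therefore has absolute value at most $5/r$.

Choose the labeling at random. The $Y_\beta$ with a given value of $S_{\beta\lambda}$ form a random sample of size $0$, $q/2$ or $q$. By Hoeffding's inequality for sampling without replacement~\cite{Hoe}, \eqref{label} fails with probability $\exp(-\Omega(r^{1/3}))$. There are fewer than $r^9$ conditions to satisfy.
\end{proof}

We fix such a labeling.

\subsection{Weaving and scrambling}
A {\em $\Gamma$-Hadamard matrix} of order $m$ is an $m\times m$ matrix $G$ with entries in $\Gamma$ such that $\sum_jG_{ij}G_{i'j}=0$ for $i\ne i'$. Equivalently, $G/\sqrt m$ is orthogonal as a real matrix of order $mr$. An ordinary Hadamard matrix is an example, with entries $\pm I_r$.

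Given a $g\times g$ array of $\Gamma$-Hadamard matrices $G^{\lambda\mu}$ of order $m$, with $g$ a power of two, their {\em weave} is the matrix with entries
\[
G_{(\lambda,i,\alpha),(\mu,j,\beta)}=S_{\alpha\mu}S_{\beta\lambda}G^{\lambda\mu}_{ij},
\]
where $S=S_g$. This is a form of the generalized tensor products of Craigen~\cite{Cra} and Di\c{t}\u{a}~\cite{Dit}. The rows with a given $\lambda$ form a {\em band}, and those with a given $(\lambda,i)$ form a {\em bundle}. We use the same words for columns. Summing over $\beta$ and $j$ shows that rows in different bundles are orthogonal on each column band. Summing over $\mu$ deals with rows in the same bundle. So the weave is $\Gamma$-Hadamard of order $g^2m$.

To {\em scramble} a $\Gamma$-Hadamard matrix, permute its rows and its columns uniformly at random, and then multiply each row and each column by a uniformly random element of $\Gamma$, its {\em multiplier}. All random choices are independent.

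Let $m$ be the order of a Hadamard matrix, let $g$ be a power of two, put $w=g^2m$, and assume that
\begin{equation}\label{parameters}
r\le w^{1/100},\qquad w^{1/5}\le g\le w^{1/4}.
\end{equation}
Take any $q^2g^2$ Hadamard matrices of order $m$ as seeds, and proceed as follows.
\begin{enumerate}
\item Scramble the seeds, and weave them, $g^2$ at a time, into $q^2$ matrices of order $w$.
\item Scramble these $q^2$ matrices. Call the results $G^{\lambda\mu}$, and weave them using $S_q$.
\item In the resulting real matrix, express block row $(\lambda,i,\alpha)$ in the basis $X_\alpha$ and block column $(\mu,j,\beta)$ in the basis $Y_\beta$, and multiply by $\sqrt r$.
\end{enumerate}
The outcome is the matrix $H$ of order $n=q^2rw=4q^3w$ with entries
\begin{equation}\label{H}
H_{(\lambda,i,\xi),(\mu,j,\eta)}=\sqrt r\,S_{\alpha\mu}S_{\beta\lambda}\ip{G^{\lambda\mu}_{ij}\xi}{\eta}
\qquad(\xi\in X_\alpha,\ \eta\in Y_\beta).
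\end{equation}
These entries are $\pm1$, and $U=H/\sqrt n$ is orthogonal. So $H$ is a Hadamard matrix.

\begin{theo}\label{theo:generic}
For every choice of seeds, $H$ is $r^{1/50}$-generic with positive probability.
\end{theo}

The proof takes the rest of this section. Put $K=r^{1/50}$, so that $n\ge K^{22}$. ``With high probability'' means with probability tending to 1 as $w\to\infty$, uniformly in the other data; note that $w\ge r^{100}$ is large. The transpose of $H$ is produced by the same procedure, so each statement proved for rows holds for columns too.

Bands and bundles will now refer to the second weave. Thus $H$ has $qw$ row bundles $(\lambda,i)$, of $qr$ rows each. From the first weave, the rows of $G^{\lambda\mu}$ inherit a partition into sets of size $g$, and its columns a partition into $g$ sets of size $w/g$. We call these sets {\em buckets} and {\em sectors}. They have two properties.
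\begin{itemize}
\item Rows of $G^{\lambda\mu}$ in different buckets are orthogonal on each sector.
\item Each pair of a bucket and a sector has its own row multiplier from the first scrambling, which multiplies exactly the entries of $G^{\lambda\mu}$ in that bucket and sector.
\end{itemize}
The {\em $\mu$-bucket} of the bundle $(\lambda,i)$ is the bucket of row $i$ in $G^{\lambda\mu}$. Bundles in different bands have different $\mu$-buckets. Given distinct row bundles $R_1,\dots,R_k$, call $(p,\mu)$ a {\em collision} if $R_p$ has the same $\mu$-bucket as an earlier bundle in the list.

\begin{propo}\label{propo:collisions}
With high probability, every list of $k$ distinct row bundles, $1\le k\le w^{0.7}$, has fewer than $50k$ collisions.
\end{propo}

\begin{proof}
Reveal the relevant values of the row permutations of the second scrambling one at a time, in the order of the list. Each pair $(p,\mu)$ is a collision with conditional probability at most $kg/(w-k)\le2w^{-0.05}$. So a given list has at least $50k$ collisions with probability at most
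\[
\binom{kq}{50k}(2w^{-0.05})^{50k}\le(qw^{-0.05})^{50k}\le w^{-2k}.
\]
There are at most $(qw)^k\le w^{1.01k}$ lists of length $k$.
\end{proof}

\subsection{Correlations of quadruples}
Say that two distinct rows $(\lambda,i,\xi)$ and $(\lambda',i',\xi')$ {\em meet} at the column bundle $(\mu,j)$ if
\[
G^{\lambda\mu}_{ij}\xi=\pm G^{\lambda'\mu}_{i'j}\xi'.
\]
Rows in the same bundle never meet. Suppose that two rows have different $\mu$-buckets, and condition on everything except the $g$ multipliers belonging to the $\mu$-bucket of the first. The proportion of indices $j$ at which the rows meet is then an average of $g$ independent variables in $[0,1]$, each of mean at most $1/r$. By Hoeffding's inequality it exceeds $2/r$ with probability at most $\exp(-2g/r^2)\le\exp(-w^{0.18})$. By Proposition~\ref{propo:collisions}, two different bundles share a $\mu$-bucket for fewer than 100 values of $\mu$. So, with high probability, every two rows meet at a proportion $O(1/r)$ of the column bundles.

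Now take four distinct rows, in bands $\lambda_1,\dots,\lambda_4$, and a column bundle at which no two of them meet. We have $\prod_pS_{\beta\lambda_p}=S_{\beta\lambda}$ with $\lambda=\sum_p\lambda_p$. By~\eqref{H} and~\eqref{label}, the mean of the product of the four rows over this bundle has absolute value at most $r^{-1/3}$. Their correlation is therefore at most $r^{-1/3}+O(1/r)\le K^{-15}$. This proves (G1).

\subsection{Images of sign vectors}
We first describe $uU$ when $u$ is a real vector supported on one row bundle $(\lambda,i)$. Put
\[
x_\mu(u)=q^{-1/2}\sum_\alpha S_{\alpha\mu}\sum_{\xi\in X_\alpha}u_\xi\,\xi\in\R^r,
\qquad\text{so that}\qquad\sum_\mu\|x_\mu(u)\|^2=\|u\|^2.
\]
Define $E_\lambda:\R^r\to\R^{qr}$ by $(E_\lambda x)_\eta=q^{-1/2}S_{\beta\lambda}\ip x\eta$ for $\eta\in Y_\beta$. The $E_\lambda$ are isometries with mutually orthogonal images, and by~\eqref{design},
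\begin{equation}\label{flat}
\|E_\lambda x\|_4^4\le\frac3{2q^2}\|x\|^4.
\end{equation}
By~\eqref{H}, the restriction of $uU$ to the column bundle $(\mu,j)$ is
\begin{equation}\label{restriction}
w^{-1/2}E_\lambda G^{\lambda\mu}_{ij}x_\mu(u).
\end{equation}
It follows that, for $u$ and $u'$ supported on different row bundles, $uU$ and $u'U$ are orthogonal on each column band. If the row bundles lie in different bands, they are orthogonal on each column bundle. If both lie in band $\lambda$ but have different $\mu$-buckets, they are orthogonal on the columns corresponding to each sector of $G^{\lambda\mu}$.

Suppose that $u$, still supported on one bundle, is a sign vector of weight $a$. Unbiasedness gives $q\|x_\mu(u)\|^2\le a+a^2/\sqrt r$. Hence, by~\eqref{flat} and~\eqref{restriction},
\begin{equation}\label{onebundle}
\|uU\|_4^4\le\frac3{2q^2w}\sum_\mu\|x_\mu(u)\|^4\le\frac{6a^2}n\Bigl(1+\frac a{\sqrt r}\Bigr).
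\end{equation}
Also, for $x=x_\mu(u)$, H\"older's inequality and~\eqref{design} give
\[
\|x\|^2\le q^{-1/2}\sum_{\xi:\,u_\xi\ne0}|\ip\xi x|\le q^{-1/2}a^{3/4}(3/2)^{1/4}\|x\|,
\]
and so
\begin{equation}\label{oneband}
\|x_\mu(u)\|^2\le5a^{3/2}/r.
\end{equation}

For $y\in\R^n$, let $\|y\|_{[b]}$ be the largest Euclidean norm of a restriction of $y$ to $b$ coordinates. We estimate this norm by concentration over random signs, as is done in the study of fast dimension reduction~\cite{AL}. Let $z_1,z_2,\dots\in\R^n$ be mutually orthogonal, of norm at most $L$, and put $M=\sum_{l=1}^n\bigl(\sum_pz_p(l)^2\bigr)^2$. For independent uniform signs $\epsilon_p$ and $t>0$,
\begin{equation}\label{rademacher}
\Pr\Bigl(\bigl\|\textstyle\sum_p\epsilon_pz_p\bigr\|_{[b]}>(3bM)^{1/4}+t\Bigr)\le\exp\bigl(-t^2/(8L^2)\bigr).
\end{equation}
To see this, note that $\|y\|_{[b]}\le b^{1/4}\|y\|_4$, so that the norm in~\eqref{rademacher} has mean at most $(3bM)^{1/4}$. It is a convex $L$-Lipschitz function of the $\epsilon_p$. Such a function of independent variables in $[-1,1]$ exceeds its mean by more than $t$ with probability at most $\exp(-t^2/(8L^2))$~\cite[Theorem 6.10]{BLM}.

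Call a sign vector {\em thin} if it has weight at most $r^{7/4}$ on every bundle, and {\em thick} if it has weight more than $r^{7/4}$ on every bundle on which it is nonzero. Every sign vector is the sum of a thin one and a thick one with disjoint supports.

\begin{propo}\label{propo:spread}
With high probability the following holds. Let $s\ge K^5$ and $b\le n/s$, and let $u$ be a sign vector of weight $a\le s$. Suppose either that $u$ is thin and $a\le w^{0.7}$, or that $u$ is thick and $a\le w^{0.4}$. Then
\[
\|uU\|_{[b]}=O(K^{-5/4}\sqrt s).
\]
\end{propo}

\begin{proof}
There are at most $n(2n)^a$ choices of $(u,b)$ for each $a\ge1$. In both cases we apply~\eqref{rademacher} with $t=\sqrt{a/r}$. Multiplying the multipliers by further independent signs does not change the distribution of $H$, and we condition on everything except these signs.

\emph{Thin vectors.}
Write $u=u_1+\dots+u_k$, where the $u_p$ are supported on distinct bundles and have weights $a_1\ge\dots\ge a_k>0$. Then $uU$ is the sum of the restrictions of the $u_pU$ to the column bands $\mu$. These restrictions are mutually orthogonal. By~\eqref{oneband}, the one indexed by $(p,\mu)$ has squared norm at most $5r^{-1/8}a_p$. Apply Proposition~\ref{propo:collisions} to each initial segment of the list of bundles, and sum by parts. The restrictions indexed by collisions have total squared norm at most $250r^{-1/8}a$.

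Cut each of the other restrictions into $g$ pieces, according to sectors. By the remarks after~\eqref{restriction}, all these pieces are mutually orthogonal. Their squared norms are at most $r^2/g$. They belong to distinct pairs of a bucket and a sector, so they carry independent signs. Pieces of the same $u_pU$ have disjoint supports, so the triangle inequality and~\eqref{onebundle} give
\[
M\le\Bigl(\sum_p\|u_pU\|_4^2\Bigr)^2\le\frac{6a^2}n\Bigl(1+\frac a{\sqrt r}\Bigr).
\]
The probability in~\eqref{rademacher} is at most $\exp(-ag/(8r^3))\le\exp(-aw^{0.17}/8)$, which allows a union bound over $(u,b)$. Therefore
\[
\|uU\|_{[b]}\le\sqrt s\,\Bigl(\bigl(18(s^{-1}+r^{-1/2})\bigr)^{1/4}+r^{-1/2}+16r^{-1/16}\Bigr),
\]
as required.

\emph{Thick vectors.}
Here $u$ is nonzero on $k\le ar^{-7/4}$ bundles. Let $u^\lambda$ be its part in band $\lambda$, and let $z_{\lambda\mu j}$ be the restriction of $u^\lambda U$ to the column bundle $(\mu,j)$. These vectors are mutually orthogonal. They carry independent signs, coming from the column multipliers of the second scrambling. Put $N_{\mu j}=\sum_\lambda\|z_{\lambda\mu j}\|^2$. Then $\sum N_{\mu j}=a$, while $N_{\mu j}\le ka/w$ by~\eqref{restriction} and the Cauchy--Schwarz inequality. By~\eqref{flat},
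\[
M\le\sum_{\mu,j}\Bigl(\sum_\lambda\|z_{\lambda\mu j}\|_4^2\Bigr)^2
\le\frac3{2q^2}\sum_{\mu,j}N_{\mu j}^2\le\frac{3ka^2}{2q^2w}\le\frac{3a^3}{2r^{3/4}n}.
\]
We may take $L^2=a^2/w$. The probability in~\eqref{rademacher} is then at most $\exp(-w^{0.59}/8)$, which allows a union bound since $a\le w^{0.4}$. So $\|uU\|_{[b]}=O(r^{-3/16}\sqrt s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:generic}]
It remains to check (G2). Let $u$, $v$, $s$ be as there. By symmetry we may assume that $s\le\sqrt n$, and so $s\le w^{0.7}$. Write $u=u'+u''$ and $v=v'+v''$, with $u'$, $v'$ thin and $u''$, $v''$ thick. Proposition~\ref{propo:spread} gives $|u'Uv^\T|=O(K^{-5/4}\sqrt n)$. If $s\le w^{0.4}$, it gives the same bound for $u''Uv^\T$.

If $s>w^{0.4}$, then $n/s\le w^{0.7}$, and the column version of the proposition gives the same bound for $u''Uv'^\T$. Let $u''$ and $v''$ be nonzero on $k$ and $k'$ bundles. Then $kk'\le nr^{-7/2}\le wr^{-1/2}$. By~\eqref{restriction}, the submatrix of $U$ on one row bundle and one column bundle has operator norm at most $w^{-1/2}$. The Cauchy--Schwarz inequality now gives
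\[
|u''Uv''^\T|\le\sqrt{kk'/w}\;\|u''\|\,\|v''\|\le r^{-1/4}\sqrt n.
\]
In both cases $|uHv^\T|=O(K^{-5/4}n)$, which is at most $n/K$ because $r$ is large.
\end{proof}

\section{Row switching in the Sylvester matrix}\label{sect:sylvester}

Let $\mathcal R_m$ be the set of matrices obtainable from $S_m$ by permuting rows, negating rows, and switching closed quadruples of rows. Any two members of $\mathcal R_m$ are joined by a sequence of switchings of rank 1. The next result is the iterated doubling count, together with the observation that row operations are enough to realize it.

\begin{propo}\label{propo:sylvester}
If $m=2^k$, then $\log|\mathcal R_m|\ge m(k^2/4-k)$.
\end{propo}

\begin{proof}
The row operations are reversible and commute with column permutations. Hence the permutations $P$ with $S_mP\in\mathcal R_m$ form a group, which preserves $\mathcal R_m$. It contains the affine group of $\F_2^k$.

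In $S_8$, switch a closed quadruple that avoids the all 1 row. The Hadamard matrix of order 8 is unique up to equivalence, and the rows of $S_8$ are closed under entrywise multiplication. So, up to a signed permutation of rows, the result is $S_8$ with its columns permuted by some $\sigma$. This $\sigma$ is not affine, since the switched rows are not rows of $\pm S_8$. For $k\ge3$, write $S_m=S_{m/8}\otimes S_8$, and perform the same operations in each block of eight rows. This shows that our group contains the non-affine permutation $\mathrm{id}\times\sigma$. A permutation group on $\F_2^k$ that properly contains the affine group contains the alternating group~\cite{Mor}. So $\mathcal R_m$ is preserved by all even column permutations.

Operating separately on the upper and lower halves of $S_{2m}$, we see that for $m\ge4$ the set $\mathcal R_{2m}$ contains
\[
\begin{bmatrix}A&A\\B&-B\end{bmatrix}P\qquad(A,B\in\mathcal R_m,\ P\text{ even}).
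\]
The upper half of such a matrix determines the pairing of its columns, so the matrix arises from at most $2^mm!$ triples $(A,B,P)$. Thus
\[
|\mathcal R_{2m}|\ge|\mathcal R_m|^2\frac{(2m)!}{2^{m+1}m!}\ge|\mathcal R_m|^2\,m!.
\]
Since $\log m!\ge m(k-3/2)$, the claim follows by induction from the trivial cases $k\le4$.
\end{proof}

\section{Application to the classification of Hadamard matrices}\label{sect:application}

\subsection{Isolated classes}

\begin{theo}\label{theo:main}
There are absolute constants $c,C>0$ with the following property. If $n$ is a sufficiently large power of two, and $\rho$ is an integer with $2\le\rho\le n^c$, then at least
\[
2^{\,n\log^2n/\rho^C}
\]
H-classes of order $n$ are $\rho$-isolated. They can be chosen so that any two are joined by a sequence of switchings of rank at most $\rho^C$.
\end{theo}

\begin{proof}
Let $r$ be the least power of 4 that is large enough for Section~\ref{sect:construction} and satisfies $r^{1/50}\ge C_0\rho^5$. Then $20r\le\rho^C$ for a suitable $C$. Put $w=16n/r^3$, let $g$ be the largest power of two not exceeding $w^{1/4}$, and put $m=w/g^2$. If $c$ is small and $n$ is large, then~\eqref{parameters} holds and $m\ge n^{0.48}$.

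Take the seeds from $\mathcal R_m$. By Theorem~\ref{theo:generic} and Proposition~\ref{propo:criterion}, each list of seeds yields a generic, and hence $\rho$-isolated, matrix of the form~\eqref{H}. Since $q^2g^2m=n/r$, the logarithm of the number of lists is at least
\[
\frac nr\Bigl(\frac14\log^2m-\log m\Bigr).
\]

We bound the number of lists that can yield a given H-class. An element $\gamma\in\Gamma$ is determined by $\gamma\xi$ for any one Kerdock basis vector $\xi$. So all the $G^{\lambda\mu}$ are determined by the submatrix of~\eqref{H} on one fixed row from each row bundle, and on the $r$ columns of one fixed basis from each column bundle. These rows and columns number $qw+qwr\le5n/r$. Hence at most $(2n)^{5n/r}$ arrays $(G^{\lambda\mu})$ give matrices in one H-class. The array determines the seeds once all scrambling permutations and multipliers are known, and there are at most $(2rw)^{4n/r}$ choices for those. The logarithm of the number of H-classes obtained is thus at least
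\[
\frac nr\Bigl(\frac{0.48^2}4\log^2n-O(\log n)\Bigr)\ge\frac{n\log^2n}{20r}.
\]

Finally, $H$ is a product of fixed matrices and of block diagonal matrices whose blocks are the scrambling matrices or the seeds tensored with $I_r$. Composing a scrambling permutation with a transposition, changing one multiplier, or applying a switching of rank 1 to a seed changes one factor by a matrix of rank at most $r$. Each such step is therefore a switching of rank $r$ of $H$, and these steps connect all outcomes of the construction.
\end{proof}

\begin{coro}
Let $n$ be a large power of two. Then $2^{\Omega(n\log^2n)}$ Q-classes of order $n$ consist of a single H-class. The least $\rho$ such that equivalence and switchings of rank $\rho$ connect all Hadamard matrices of order $n$ lies between $n^c$ and $n$.
\end{coro}

\begin{rema}
Theorem~\ref{theo:generic} does not require the order of the seeds to be a power of two. If $m_0$ is the order of any Hadamard matrix, the same choice of parameters gives an $\lfloor n^c\rfloor$-isolated matrix of order $n=2^jm_0$ for all large $j$. We have made no attempt to optimize $c$ or $C$.
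\end{rema}

\subsection{Large Q-classes}

\begin{theo}\label{theo:large}
For every $\varepsilon>0$ there is $\delta>0$ such that, if $n$ is a sufficiently large power of two, then there are at least $2^{\delta n\log^2n}$ Q-classes of order $n$, each containing at least $2^{(1/4-\varepsilon)n\log^2n}$ H-classes.
\end{theo}

\begin{proof}
We build matrices in which a small proportion of the rows can never be switched. These rows will label the Q-class, and the others will make it large.

Fix $\theta\le\min(\varepsilon,1/8)$ such that $1/\theta$ is a power of two. Let $t$ be the largest power of two not exceeding $n^\theta$, and put $m=n/t$. Let $\mathcal B$ be the set of Hadamard matrices of order $t$ in which all quadruples of rows and of columns have correlation at most $1/2$. By (G1) and the proof of Theorem~\ref{theo:main} with $\rho=2$, we have $\log|\mathcal B|=\Omega(t\log^2t)$.

\emph{Choice of a strip.}
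Choose $B_\nu\in\mathcal B$ for each $\nu\in\F_m$, and place these matrices side by side. Cut the resulting $t\times n$ matrix into $1/\theta$ {\em strips} of $\theta t$ rows. Call a strip {\em good} if no four of its columns have constant product.

Suppose that the $B_\nu$ are chosen independently and uniformly. Fix four columns, take a $B_\nu$ containing at least one of them, and condition on the other matrices. The distribution of $B_\nu$ is invariant under signed permutations of rows. If $B_\nu$ contains an odd number of the four columns, their product is uniformly random. If it contains an even number, their product is a random rearrangement of a vector with at least $t/4$ entries of each sign. In both cases each successive entry within a strip takes a prescribed value with conditional probability at most $(3t/4)/(7t/8)=6/7$. So some strip fails to be good with probability at most $2n^4\theta^{-1}(6/7)^{\theta t}<1/2$.

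Since the strips determine the $B_\nu$, at least $(|\mathcal B|^m/2)^\theta$ different good strips occur. For each one, fix matrices $B_\nu$ in which it occurs.

\emph{The matrix.}
Write $B_\nu[b]$ for row $b$ of $B_\nu$. Label the rows of the strip by pairs $(p,x)$, with $1\le p\le\theta t/4$ and $x\in\F_2^2$. Fix an $\F_2$-linear surjection $(\tau,\pi):\F_m\to\F_2\times\F_2^2$. The matrix $H$ has $m$ blocks of $t$ columns, indexed by $\nu$. For each $i\in\F_m$ it has the rows
\begin{align*}
&\bigl((-1)^{\tau(i\nu)}B_\nu[(p,x+\pi(i\nu))]\bigr)_{\nu}&&\text{for $(p,x)$ in the strip,}\\
&\bigl((-1)^{\tau(i\nu)}B_\nu[b]\bigr)_{\nu}&&\text{for $b$ outside the strip.}
\end{align*}
Call the rows of the first kind {\em frozen} and those of the second kind {\em free}. The free rows with a given $b$ consist of the columns of a Sylvester matrix $S_m$, each repeated $t$ times with signs. Two distinct frozen rows are proportional on block $\nu$ exactly when $p=p'$, $i\ne i'$ and $\pi((i+i')\nu)=x+x'$. This happens on a quarter of the blocks or on none, and the signs $(-1)^{\tau((i+i')\nu)}$ cancel over these blocks. Hence $H$ is a Hadamard matrix.

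\emph{The frozen rows are invariant.}
Call a Hadamard matrix {\em admissible} if it has the frozen rows of $H$, and if each of its other rows is, on each block $\nu$, of the form $\pm B_\nu[b]$ with $b$ outside the strip. (Here $b$ may depend on $\nu$.) An admissible matrix has no closed quadruple of columns, because the frozen rows with $i=0$ form the good strip.

Consider a closed quadruple of rows in an admissible matrix. Since $B_\nu$ has no closed quadruple, the four rows fall into two proportional pairs on each block. A frozen row is proportional to any other row on at most a quarter of the blocks, so it cannot belong to the quadruple. Choose signs for the four rows $y_1,\dots,y_4$ so that they agree on the columns to be negated. Their product is then the all 1 vector, and the switching subtracts $\frac12(y_1+y_2+y_3+y_4)$ from each. On any block the four rows are, in some order, either $(y,y,y',y')$ or $(y,-y,y',-y')$. They become $(-y',-y',-y,-y)$ in the first case, and are unchanged in the second. So switching preserves admissibility, and every matrix in the Q-class of $H$ is equivalent to an admissible matrix.

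\emph{Counting.}
Suppose that another matrix $\widetilde H$ built in this way lies in the Q-class of $H$. Then $\widetilde H$ is equivalent to a matrix admissible for $H$. The frozen rows of that matrix lie in no closed quadruple, whereas every free row of $\widetilde H$ lies in one. So the frozen $\theta n\times n$ submatrices of $H$ and $\widetilde H$ are equivalent. A frozen submatrix determines its strip, so at most $(2^nn!)^2$ strips give the same Q-class. The logarithm of the number of Q-classes obtained is therefore at least
\[
\theta m\log|\mathcal B|-O(n\log n)=\Omega(\theta^3n\log^2n).
\]

Within the Q-class of $H$, we can replace each of the $(1-\theta)t$ Sylvester matrices, independently, by any member of $\mathcal R_m$. By Proposition~\ref{propo:sylvester}, the logarithm of the number of H-classes in this Q-class is at least
\[
(1-\theta)t\log|\mathcal R_m|-O(n\log n)\ge\tfrac14(1-\theta)^3n\log^2n-O(n\log n).
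\]
For large $n$ this is at least $(1/4-\varepsilon)n\log^2n$.
\end{proof}

\end{document}
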